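\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bH}{\bar{\mathsf{H}}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\GC}{\mathsf{GC}_2}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{On the uniqueness of $L_\infty$-morphisms of cyclic chains}
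\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Felder and Willwacher showed that the equivariant Poisson sigma model (PSM) gives a quasi-isomorphism of $L_\infty$-modules from multivector fields to cyclic cochains. We prove that such a morphism exists over every stable formality morphism of Hochschild cochains, and that among graph formulas valid in all dimensions it is unique up to a contractible space of choices. In particular the PSM morphism is homotopic to the adjoint of Shoikhet's morphism, and the two give the same trace. In a fixed dimension uniqueness is false. It fails on every manifold with a volume form, and on $\R^d$, $d\geq3$, it fails even for graph formulas.
\end{abstract}
\maketitle

\section{Introduction and Structure}
We first describe the question and the answers informally. The definitions are collected in Part I.

\subsection{Big picture on existence}
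Let $M$ be a $d$-dimensional manifold with volume form $\Omega$. Write $A$ for its functions, $T$ for its multivector fields and $\Delta$ for the divergence. With a variable $u$ of degree $2$, the complex $\g=(T[[u]],u\Delta)$ is, up to a shift, a dgla. We consider two $L_\infty$-modules over it: the adjoint module $P$ and the cyclic cochains
\[
N=(C^\bullet(A,\Omega^d)[[u]],\,b+uB).
\]
The action on $N$ is obtained by setting $u=0$ in $\g$ and applying a formality morphism $\mU\colon T\to C^\bullet(A)$.

For Kontsevich's $\mU$ \cite{K} on $M=\R^d$ there are two explicit quasi-isomorphisms $P\to N$. The first, $\mV^*_{PSM}$, comes from the Feynman integrals of Cattaneo and Felder \cite{CF}. That it is a quasi-isomorphism is the main theorem of \cite{CFW}. The second, $\mV^*_{Sh}$, comes from Shoikhet's morphism on chains \cite{Sh}, which was globalized by Dolgushev \cite{Dchains} and shown to commute with $B$ by Willwacher \cite{Wcyc}. (See \cite{DTT} for another proof of this conjecture of Tsygan \cite{Ts}.) In \cite{CFW} the two formality statements are shown to be equivalent, but the two morphisms are not compared.

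\subsection{Big picture on uniqueness}
A formula is called \emph{stable} if it is a sum over graphs with coefficients independent of $d$. Dolgushev \cite{Dstable} showed that the homotopy classes of stable morphisms $\mU$ form a torsor over a group which, by Willwacher \cite{Wgrt}, is the Grothendieck--Teichm\"uller group. So there are many choices of $\mU$.

For chains, the closest result we know is Willwacher's \cite{Wforms}. It says that the homotopy class attached to each Drinfeld associator contains a $\mU$ that extends to Hochschild chains. The proof computes the cohomology of a complex of tadpole-free graphs acting on $T$ and on differential forms. This already shows that the $T$-module of forms has no infinitesimal automorphisms of that kind, up to scalars and homotopy. The cyclic complex and the dgla $\g$ are not treated there.

\subsection{Stable picture}
We allow all stable formulas. They may contain tadpoles, they may depend in any way on the degrees and on the powers of $u$ in the arguments, and they need not be $u$-linear. Call a morphism $F\colon P\to N$ \emph{normalized} if its zeroth Taylor component sends $1$ to $\Omega$. Theorem \ref{thm:main} says the following.

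\begin{quote}
For every stable $\mU$ over a field of characteristic zero, the space of normalized stable morphisms $P\to N$ is nonempty and contractible. All of them are quasi-isomorphisms, and one of them is $u$-linear.
\end{quote}

The proof uses neither integrals nor associators. Its one deep input is Willwacher's theorem that Kontsevich's graph complex has no cohomology in negative degrees.

It follows that $\mV^*_{PSM}$ and $\mV^*_{Sh}$ are homotopic and give exactly the same trace on the star product algebra (Corollary \ref{cor:psm}). Tsygan's cyclic formality holds, uniquely up to homotopy, over every tadpole-free $\mU$ (Corollary \ref{cor:tsygan}). Morphisms that can be globalized remain homotopic on every manifold (Corollary \ref{cor:global}).

\subsection{Fixed dimension}
One would like to drop the word ``stable''. Theorem \ref{thm:unstable} shows that this is impossible. On every $(M,\Omega)$ of positive dimension there is an infinite-dimensional family of pairwise non-homotopic quasi-isomorphisms $P\to N$ with the same zeroth component. On $\R^d$ with $d\geq3$ there is even a one-parameter family given by graph formulas. These satisfy the $L_\infty$-relations in dimension $d$, but not in all dimensions.

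We do not classify the morphisms in a fixed dimension, and we leave open whether graph formulas are unique for $d\leq2$.

\subsection{Organisation of the paper}
\begin{enumerate}
\item Part I recalls the modules and defines the complex of stable morphisms.
\item Part II computes its cohomology in degrees $\leq1$ and draws the consequences.
\item Part III constructs the counterexamples in fixed dimension.
\end{enumerate}

\section{Part I: The modules and their morphisms}
In Parts I and II, $\K$ is a field of characteristic zero, $A=\K[x^1,\dots,x^d]$ and $\Omega=\dR x^1\cdots\dR x^d$. All formulas are differential operators. They therefore apply also to formal power series and, for $\K=\R$, to smooth functions.

\subsection{Multivector fields $\g$ (dgla)}
We write $T=A[\xi_1,\dots,\xi_d]$ with $|\xi_i|=1$, and
\[
\Delta=\sum_i\p_{x^i}\p_{\xi_i},\qquad
\{a,a'\}=\Delta(aa')-(\Delta a)a'-(-1)^{|a|}a\Delta a' .
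\]
The differential $u\Delta$ and this bracket define the dgla $\g=T[[u]][1]$. Homogeneous elements of $T[[u]]$ are polynomials in $u$.

A \emph{test algebra} is a finite-dimensional local commutative dg algebra $(R,d_R)$ with residue field $\K$ and maximal ideal $\mathfrak m_R$. A \emph{Maurer--Cartan element} is an element $\gamma=\sum_ju^j\gamma_j$ of degree $2$ in $\mathfrak m_R\otimes T[[u]]$ such that
\begin{equation}\label{eq:mc}
d_R\gamma+u\Delta\gamma+\tfrac12\{\gamma,\gamma\}=0,
\quad\text{equivalently}\quad (d_R+u\Delta)e^{\gamma/u}=0 .
\end{equation}

An $L_\infty$-module $E$ is described by its twisted differentials $D_\gamma$ on $R\otimes E$. For two modules put
\[
\Hom_\g(E,E')=\prod_{n\geq0}\Hom(S^n(\g[1])\otimes E,E').
\]
For a cochain $F=(F_n)$ let $F_\gamma=\sum_n\frac1{n!}F_n(\gamma,\dots,\gamma;\cdot)$. The differential $\sD$ of this complex is characterized by
\[
(\sD F)_\gamma=D_\gamma F_\gamma-(-1)^{|F|}F_\gamma D_\gamma
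\]
for all Maurer--Cartan elements $\gamma$. Morphisms are the cocycles of degree $0$. Two morphisms are \emph{homotopic} if their difference is a coboundary.

\subsection{Multivector fields $P$ and $Q$ (modules)}
Both modules have underlying space $T[[u]]$. Their twisted differentials are
\begin{align*}
D^P_\gamma&=d_R+u\Delta+\{\gamma,\cdot\}=e^{-\gamma/u}(d_R+u\Delta)e^{\gamma/u},\\
D^Q_\gamma&=d_R+u\Delta+\{\gamma_0,\cdot\}+(\Delta\gamma_0)=e^{-\gamma_0/u}(d_R+u\Delta)e^{\gamma_0/u}.
\end{align*}
Thus $P$ is the adjoint module, and $Q$ is dual to the differential forms with the action by Lie derivatives. These are the actions $L^{(1)}$ and $L^{(0)}$ of \cite{CFW}. The isomorphism found there is the multiplication
\begin{equation}\label{eq:PQ}
e^{(\gamma-\gamma_0)/u}\colon P\to Q .
\end{equation}

\subsection{Cyclic cochains $N$ (module)}
All Hochschild cochains are multidifferential and vanish on constants. The operators $b$, $B$ and the action $L_D$ of $D\in C^\bullet(A)$ on $C^\bullet(A,\Omega^d)$ are the formal adjoints of the usual operators on chains, for the pairing $\int a_0\,\phi(a_1,\dots,a_p)$. We use the following standard facts, see \cite{Ts,CFW}.
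\begin{enumerate}
\item[(N1)] The operator $b$ is the Hochschild differential, and $B$ commutes with $b$ and with the action. In the pairing of $\phi$ with $L_D(a_0\otimes\dots\otimes a_p)$, the function $a_0$ is never inside an argument of $\phi$. So the integration by parts that defines $L_D\phi$ only moves derivatives belonging to $D$.
\item[(N2)] The adjoint of $a_0\otimes\dots\otimes a_p\mapsto\frac1{p!}a_0\,\dR a_1\cdots\dR a_p$ is a quasi-isomorphism $\hkr\colon(T,0)\to(C^\bullet(A,\Omega^d),b)$ with $B\circ\hkr=\hkr\circ\Delta$. Its $u$-linear extension is a quasi-isomorphism of complexes $P\to N$.
\item[(N3)] On $b$-cohomology, the Hochschild--Kostant--Rosenberg cochain of $a\in T$ acts by $\{a,\cdot\}+(\Delta a)$.
\end{enumerate}

The target in \cite{CFW} is a larger complex $E^\bullet_{norm}[[u]]$. As shown there, it projects quasi-isomorphically onto $N$, by keeping top forms modulo exact ones. We always compose with this projection.

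\subsection{Stable cochains}
A \emph{graph} has $n\geq0$ internal vertices, one further vertex $*$, and $p\geq0$ ordered boundary vertices. The internal vertices and $*$ are the \emph{input vertices}. Edges are directed and start at input vertices. Every boundary vertex is the end of some edge. Tadpoles, that is, edges from a vertex to itself, are allowed. Each input vertex carries an exponent $j\geq0$, and the whole graph carries an exponent $k\geq0$.

A graph defines an operator $S^n(\g[1])\otimes P\to N$ by Kontsevich's rule. The arguments from $\g$ are placed at the internal vertices, the argument from $P$ at $*$, and functions at the boundary vertices. An input vertex with exponent $j$ and $m$ outgoing edges selects the $m$-vector part of the coefficient of $u^j$. Each edge contracts an index of its source with a derivative of its target. The product of all factors is multiplied by $u^k\Omega$ and symmetrized in the arguments from $\g$.

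A \emph{stable cochain} is an arbitrary series of graphs of a given degree. Only finitely many of them act nontrivially on given arguments. Stable operators between the other spaces above are defined in the same way. By the first fundamental theorem of invariant theory \cite{Weyl}, in each dimension the graph operators span the $GL_d$-equivariant multidifferential operators with constant coefficients.

\begin{lemma}\label{lem:indep}
A series of graphs that acts by zero in every dimension is zero. For graphs whose input vertices have no tadpoles and exponent $0$, it suffices to test on arguments in $\ker\Delta\subset T$.
\end{lemma}
\begin{proof}
Given a graph, take one coordinate for each edge. At each vertex place the product of the $x^e$ for incoming edges $e$, of the $\xi_e$ for outgoing edges, and of the required power of $u$. Evaluation at $x=0$ isolates the coefficient of the graph. The monomial at a vertex without tadpole is divergence free.
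\end{proof}

\begin{defi}
A \emph{stable formality morphism} is a stable family $\mU=(\mU_n)$ which is an $L_\infty$-morphism $T[1]\to C^\bullet(A)[1]$ in every dimension, with $\mU_1$ the Hochschild--Kostant--Rosenberg map (compare \cite{Dstable}).
\end{defi}

Fix such a $\mU$. The structure maps of $P$ and $N$ are stable, and by the Leibniz rule composites of stable operators are stable. So the stable cochains from $P$ to $N$ form a complex $(\sH,\sD)$. Those which are $u$-linear in the argument from $P$ form a subcomplex $\sH_u$. We describe elements of $\sH_u$ by their restriction to $T\subset P$, that is, by graphs in which $*$ has exponent $0$.

For $F$ of degree $0$ define $\lambda(F)\in\K$ by
\[
F_0(1)=\lambda(F)\,\Omega .
\]
This is the coefficient of the graph consisting of $*$ alone. It vanishes on coboundaries, since $\Delta1=0$ and $N$ is zero in degree $-1$. A morphism is normalized if $\lambda(F)=1$.

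Finally, a stable cochain is \emph{basic} if it vanishes whenever one argument from $\g$ is a divergence-free affine vector field. Call an internal vertex \emph{affine} if it has exponent $0$, no tadpole, one outgoing edge and at most one incoming edge. By the proof of Lemma \ref{lem:indep}, the basic cochains are the series of graphs without affine vertices. We call $\mU$ basic if all $\mU_n$ with $n\geq2$ are basic. Kontsevich's morphism has this property \cite{K}.

\section{Part II: The uniqueness of the PSM morphism}

\subsection{The statement}
\begin{thm}\label{thm:main}
Let $\mU$ be any stable formality morphism over $\K$.
\begin{enumerate}
\item[(a)] $H^i(\sH)=0$ for $i<0$ and for $i=1$, and $\lambda\colon H^0(\sH)\to\K$ is an isomorphism.
\item[(b)] $H^i(\sH_u)=0$ for $i<-1$, the space $H^{-1}(\sH_u)$ is one-dimensional, and $\lambda\colon H^0(\sH_u)\to\K$ is an isomorphism. There is a morphism $F\in\sH_u$ with $F_0=\hkr$.
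\item[(c)] If $\mU$ is basic, then the basic cochains form subcomplexes of $\sH$ and $\sH_u$, and (a) and (b) hold for them.
\end{enumerate}
In particular, normalized stable morphisms $P\to N$ exist, any two are homotopic, and all are quasi-isomorphisms.
\end{thm}

The higher homotopy groups of the space of normalized stable morphisms are the groups $H^{-i}(\sH)$, $i>0$. So (a) says that this space is contractible.

We use one result on graph cohomology. Let $\GC$ be Kontsevich's complex of series of connected undirected graphs without tadpoles, with all vertices at least trivalent. Edges are odd, a graph with $n$ vertices and $e$ edges has degree $2n-e-2$, and the differential splits vertices.

\begin{thm}[Willwacher {\cite[Theorem 1.1]{Wgrt}}]\label{thm:W}
$H^i(\GC)=0$ for $i<0$.
\end{thm}

We will also use the following fact without further mention.

\begin{lemma}
Let $C=\mathcal F^0\supset\mathcal F^1\supset\cdots$ be a complex with a complete filtration. Let $E_r^i$ be the part of total degree $i$ of a page of its spectral sequence. If $E^i_r$ is finite-dimensional, then $\dim H^i(C)\leq\dim E^i_r$. If $E_r^{i+1}=0$, then every class in $E^i_r$ is represented by a cocycle.
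\end{lemma}
\begin{proof}
Suppose that a cocycle in $\mathcal F^s$ has zero class in $E_r$. Then it is congruent modulo $\mathcal F^{s+1}$ to the coboundary of an element of $\mathcal F^{s-r+1}$. Both claims follow by iterating this and using completeness.
\end{proof}

\subsection{Restriction to divergence-free fields}
The space $\ker\Delta\subset T$ is a sub-dgla of $\g$ with zero differential, and it is a submodule of $P$ over this sub-dgla. Restricting all arguments to it gives a quotient complex $\bH$ of $\sH$. By Lemma \ref{lem:indep}, $\bH$ is spanned by the graphs whose input vertices have no tadpoles and exponent $0$. Restricting only the arguments from $\g$ gives a quotient $\bH_u$ of $\sH_u$. It has the same description, except that $*$ may carry a tadpole.

\begin{lemma}\label{lem:div}
The projections $\sH\to\bH$ and $\sH_u\to\bH_u$ are quasi-isomorphisms.
\end{lemma}
\begin{proof}
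Filter the kernel by $n$, and then each graded piece by the output degree $p+2k$. What remains of $\sD$ is precomposition with $u\Delta$ in each argument. For $\sH_u$ only the arguments from $\g$ contribute, since in the last argument $F\circ u\Delta=uF\circ\Delta$ raises $k$.

At a vertex of exponent $j>0$ this operation lowers $j$ by one and adds a tadpole. At a vertex of exponent $0$ it is zero. A vertex has at most one tadpole, because $\Delta^2=0$. Number the vertices, and fix the graph apart from the exponents and tadpoles at the contributing vertices. Each such vertex then gives a tensor factor with basis $w_j,w_j'$ ($j\geq0$), where the prime indicates a tadpole, and with differential
\[
w_0\mapsto0,\qquad w_{j+1}\mapsto w'_{j},\qquad w'_j\mapsto0 .
\]
This is the direct sum of $\K w_0$ and an acyclic complex. The kernel consists of the tensors with at least one factor in the acyclic summand. Products and $S_n$-invariants are exact, so the kernel is acyclic.
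\end{proof}

\subsection{Graphs with hairs}
Let $(\sG^\circ,\delta)$ be the complex of stable cochains $S^n(T[2])\otimes T\to T$, with the adjoint action on source and target. It is spanned by graphs without exponents or boundary vertices, but with \emph{hairs}. A hair is an outgoing half-edge, and it contributes a factor $\xi_i$ to the output. A graph with $n$ internal vertices and $e$ edges other than hairs has degree $2n-e$. The differential raises both $n$ and $e$ by one.

The differential creates no tadpoles in a graph that has none. So the tadpole-free graphs span a subcomplex $\sG$. The graphs with at least one tadpole span the kernel of the restriction to $\ker\Delta$, which is also a subcomplex. Hence $\sG$ is a direct summand of $\sG^\circ$, and it is isomorphic to the complex of restricted cochains.

\begin{prop}\label{prop:G}
$H^i(\sG)=0$ for $i<0$ and for $i=1$, and $H^0(\sG)=\K\,\id$.
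\end{prop}

For graphs without hairs this is known, see \cite{Wforms}. Steps 2 and 3 below repeat arguments from \cite[Appendix K]{Wgrt} and \cite{Kop}. Step 1 is a module version of the removal of hairs in \cite{Wstable}.

\begin{proof}
\emph{Step 1: hairs and univalent vertices.}
Let $\gamma$ and $\nu$ be generic Lie algebra and module arguments. We regard a cochain in $\sG^\circ$ as a $GL_d$-invariant expression in the $\xi_i$ and in the partial derivatives of $\gamma$ and $\nu$ with respect to $x$ and $\xi$, linear in $\nu$. This differs from Kontsevich's rule only in that we do not set $\xi=0$ at each vertex. By Taylor's formula the two descriptions are related by a unitriangular substitution, which adds hairs and leaves all edges unchanged.

In this description $\delta$ is the derivation $d_R+\{\gamma,\cdot\}$, where $d_R\gamma=-\frac12\{\gamma,\gamma\}$ and $d_R\nu=-\{\gamma,\nu\}$. Put
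\[
g_i=\p_{x^i}\gamma,\qquad g^i=\p_{\xi_i}\gamma,\qquad c=\gamma-\sum_i\xi_ig^i .
\]
Since $\frac12\{\gamma,\gamma\}=\sum_ig^ig_i$, we find
\[
\delta\xi_i=g_i,\qquad\delta g_i=\delta g^i=\delta c=0 .
\]
Let $\mathcal A$ be the space of polynomials in the derivatives of $\gamma$ of order $\geq2$ and in all derivatives of $\nu$, linear in $\nu$. When $\delta$ is applied to one of these generators, the terms with a first derivative of $\gamma$ cancel. So $\mathcal A$ is a subcomplex. It is the Chevalley--Eilenberg complex of the multivector fields of order $\geq2$ in $(x,\xi)$, with coefficients in the dual of $T$. In dimension $d$ our complex is therefore
\[
\big(\mathcal A\otimes\K[c]\otimes\K[\xi_i,g_i]\otimes\K[g^i]\big)^{GL_d}.
\]

The third factor is a Koszul complex, acyclic in positive polynomial degree. The fourth is the exterior algebra of $\K^d$, with zero differential. The linear vector fields $\mathfrak{gl}_d$ have order $2$ in $(x,\xi)$. By Cartan's formula they act trivially on $H(\mathcal A)$, and hence
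\[
(H(\mathcal A)\otimes\wedge^m\K^d)^{GL_d}=0\qquad\text{for }m>0 .
\]
For fixed $n$, $e$ and fixed polynomial degree in $(\xi_i,g_i)$, the invariants are finite-dimensional and agree with the space of graphs when $d$ is large. So the inclusion $\sA^\circ[[c]]\subset\sG^\circ$ is a quasi-isomorphism. Here $\sA^\circ$ is spanned, in the new description, by the graphs without hairs whose internal vertices are at least bivalent. The inclusion respects the splitting by tadpoles. Thus $\sA[[c]]\subset\sG$ is a quasi-isomorphism too, where $\sA\subset\sA^\circ$ is the tadpole-free summand. Note that $|c|=2$.

\emph{Step 2: bivalent vertices and directions.}
Replace the two directions of an edge by their sum $e_+$ and their difference $e_-$. The differential of $\sA^\circ$ splits a vertex into two, joined by an edge $e_+$. It acts on each connected component separately. We set aside the components that are cycles of bivalent internal vertices.

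Filter the remaining graphs by the number of internal vertices of valence $\geq3$. Each graph arises from a core without bivalent internal vertices, by replacing every edge with a nonempty word in $e_\pm$. The leading differential acts on each word. It inserts $e_+$ in every gap and at both ends, with alternating signs. In particular it sends $e_+^a$ to $e_+^{a+1}$ for even $a$, and to $0$ for odd $a$. So the span of the $e_+^a$ with $a\geq0$ is acyclic. The words with $m\geq1$ letters $e_-$ form a tensor product of $m+1$ copies of this complex, which is acyclic. The nonempty words without $e_-$ have cohomology $\K e_+$.

Taking invariants under the automorphisms of the cores, we see that the undirected graphs with at least trivalent internal vertices form a quasi-isomorphic subcomplex. Again this inclusion respects the splitting by tadpoles. From now on we keep only the tadpole-free summand.

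\emph{Step 3: the component of $*$.}
Among the connected graphs containing $*$, the graph $*$ alone spans a direct summand. The graphs in which $*$ is univalent span a subcomplex. Suppose that $*$ has valence $\geq2$. Exactly one term of the differential makes it univalent, namely the term that moves all its edges to the new vertex. This term is a bijection onto the graphs with univalent $*$. So the cohomology is spanned by $*$ alone, which represents $\id$.

\emph{Step 4: degrees.}
The components without $*$ contribute the completed symmetric algebra on $\GC[-2]$ and on the cycles set aside in Step 2. The K\"unneth formula applies, because $\delta$ preserves $e-n$, and there are finitely many graphs without hairs with given $e-n$ and degree. A tadpole-free cycle with $n$ vertices has degree $n\geq2$. By Theorem \ref{thm:W}, the cohomology of $\GC[-2]$ lies in degrees $\geq2$. So does $c$. Hence only $\id$ remains in degrees $\leq1$.
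\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of (a)]
Let $\sK=\bH/u$ be the quotient spanned by the graphs with $k=0$, and filter it by $n$. The leading differential is $b$, which only splits boundary vertices. Fix the rest of the graph, with $m$ edges ending on the boundary. We obtain the multilinear part of the cobar complex of a symmetric coalgebra on $m$ generators. Its cohomology is spanned by the antisymmetrized configuration of $m$ univalent boundary vertices. These are $m$ hairs, so $E_1=\sG$. By (N3) the next differential is $\delta$, because the arguments are divergence free.

Proposition \ref{prop:G} now gives
\begin{equation}\label{eq:K}
H^i(\sK)=0\quad(i<0\text{ or }i=1),\qquad\lambda\colon H^0(\sK)\xrightarrow{\ \sim\ }\K .
\end{equation}
The generator is represented by a cocycle $F'$ with $F'_0=\hkr$.

Next filter $\bH$ by $k$. The first page is $H(\sK)[[u]]$. Since $|u|=2$, it agrees with $H(\sK)$ in degrees $\leq1$. So \eqref{eq:K} holds for $\bH$, and by Lemma \ref{lem:div} for $\sH$.
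\end{proof}

\begin{proof}[Proof of (b)]
We claim that
\begin{equation}\label{eq:split}
\bH_u/u\cong\sK\oplus\sK\circ\Delta
\end{equation}
as complexes, the second summand being spanned by the graphs with a tadpole at $*$. Insertion of a bracket creates no tadpole at $*$, and neither does $b$. By (N1) the action on $N$ creates none either. So the first summand is a subcomplex. Precomposition with $\Delta$ is a chain map of degree $-1$, because $\Delta$ commutes with the action of divergence-free fields. This proves \eqref{eq:split}.

By \eqref{eq:K}, the cohomology of $\bH_u/u$ in degrees $\leq0$ is spanned by $F'$ in degree $0$ and $F'\circ\Delta$ in degree $-1$. The second class is detected by the coefficient $\lambda'$ of the graph consisting of $*$ and one tadpole. Filter $\bH_u$ by $k$. We find that $H^i(\bH_u)=0$ for $i<-1$, and that $\lambda$ and $\lambda'$ are injective on $H^0(\bH_u)$ and $H^{-1}(\bH_u)$ respectively.

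Regard $F'$ as an element of $\bH_u$. Then $\sD F'=uG$ for a cocycle $G$ of degree $-1$. By (N2) we have $G_0=0$, so $\lambda'(G)=0$. Hence $G=\sD G'$ with $G'$ of degree $-2$. Here $G'_0=0$, since parallel edges vanish and so graphs with $n=0$ have degree $\geq-1$. Thus $F'-uG'$ is a cocycle with zeroth component $\hkr$. By Lemma \ref{lem:div} it lifts to a cocycle $F\in\sH_u$ with the same zeroth component. Finally, $B\circ F$ is a cocycle of degree $-1$ with $\lambda'\neq0$.
\end{proof}

By (a), every normalized stable morphism is homotopic to this $F$. So it is a quasi-isomorphism, by (N2).

\begin{proof}[Proof of (c)]
Let $v$ be a divergence-free affine vector field, and let $i_v$ be the insertion of $v$ into a cochain. Since $\mU$ is basic, $[\sD,i_v]$ is the natural action of $v$. This action is zero on stable cochains. So the basic cochains form subcomplexes.

Lemma \ref{lem:div} holds for them, since one only omits the summand $\K w_0$ at certain vertices. The proofs of (a) and (b) then apply unchanged, once we know Proposition \ref{prop:G} for the subcomplex $\sG^{bas}\subset\sG$ of graphs without affine vertices. Here hairs count as outgoing edges.

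Describe $\sG$ by Kontsevich's rule, with divergence-free arguments. The affine vertices stand for the value $v^i$ and the traceless first derivative $X^i_j$ of the vector field part of $\gamma$. Filter $\sG$ by the number of the other internal vertices. This is the Hochschild--Serre filtration \cite{HS}. The terms of $\delta$ that add a factor $v^i$ cancel, by translation invariance. So the leading differential kills $v^i$. On the remaining variables it is the Chevalley--Eilenberg differential of $\mathfrak{sl}_d$, with generators $X^i_j$.

For a finite-dimensional module $V$ one has $H(\mathfrak{sl}_d,V)=H(\mathfrak{sl}_d)\otimes V^{\mathfrak{sl}_d}$. Moreover $\wedge^m\K^d$ has no invariants for $0<m<d$, so the $v^i$ disappear. Taking $d$ large, we get
\[
E_1=H(\mathfrak{sl}_\infty)\otimes\sG^{bas},\qquad
E_2=H(\mathfrak{sl}_\infty)\otimes H(\sG^{bas}).
\]
The algebra $H(\mathfrak{sl}_\infty)$ is generated by $\tr X^3,\tr X^5,\dots$. It has $e-n=0$ and vanishes in degrees $1$ and $2$.

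Fix $e-n$. The corresponding summand is bounded below, and the filtration is finite in each degree. Let $m$ be the lowest degree, if any, in which $H(\sG^{bas})$ is nonzero in this summand. No differential can hit $1\otimes H^i(\sG^{bas})$ for $i\leq m+3$. So $H^i(\sG^{bas})\to H^i(\sG)$ is injective in this range. Proposition \ref{prop:G} forces $m\geq0$, and then gives the claim, since $\id$ is basic.
\end{proof}

\subsection{Consequences}
Let $\mU$ be Kontsevich's morphism. The morphism $\mV^*_{PSM}$ is a sum over graphs with weights independent of $d$ \cite{CF}, followed by integration by parts. So it lies in $\sH$. By the computation of its zeroth component in \cite{CFW} it is normalized, once its overall sign is fixed.

Let $\mV_{Sh}$ be the $u$-linear extension of Shoikhet's morphism. It is a morphism from negative cyclic chains to forms by \cite[Theorem 3]{Wcyc}. We define $\mV^*_{Sh}$ as the composite of \eqref{eq:PQ} with its adjoint $Q\to N$. This is also stable and normalized.

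\begin{cor}\label{cor:psm}
The morphisms $\mV^*_{PSM}$ and $\mV^*_{Sh}$ are homotopic by a stable homotopy. Let $\gamma=\pi+uh\in\hbar T[u][[\hbar]]$ be a Maurer--Cartan element, with $\pi$ a bivector field and $h$ a function. Then for all $a\in C^\infty_c(\R^d)$
\[
\int a\;\mV^*_{PSM,\gamma}(1)=\int\mV_{Sh,\pi}(a)\,e^{h}\,\Omega .
\]
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} the difference of the two morphisms is $\sD G$ for some $G$ of degree $-1$. We have $D^P_\gamma1=0$. Also $G_\gamma(1)=0$, because $N[[\hbar]]$ is zero in degree $-1$. So both morphisms take the same value on $1$.
\end{proof}

\begin{cor}\label{cor:tsygan}
Let $\mU$ be any stable formality morphism without tadpoles. There is a $u$-linear stable morphism without tadpoles
\[
(C_\bullet(A)[[u]],b+uB)\to(\Omega^{-\bullet}[[u]],u\dR)
\]
of $L_\infty$-modules over $T$ whose zeroth component is the Hochschild--Kostant--Rosenberg map. It is unique up to a homotopy of the same kind.
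\end{cor}
\begin{proof}
Consider the complex of $u$-linear stable cochains between these two modules. Its differential creates no tadpoles. So the tadpole-free cochains form a subcomplex, which maps isomorphically onto the restrictions of all cochains to $\ker\Delta$. Over $\ker\Delta$ the modules $P$ and $Q$ coincide. Taking adjoints therefore identifies this subcomplex with $\bH_u$. Now apply Lemma \ref{lem:div} and Theorem \ref{thm:main}(b).
\end{proof}

We recall how basic formulas are transported to a manifold $(M,\Omega)$, see \cite{Dchains,WC}. One chooses a smooth family of volume-preserving formal exponential maps. One then replaces $\g$, $P$ and $N$ by their Fedosov resolutions, which consist of forms on $M$ with values in the fibrewise formal objects. In a unimodular local frame the differentials are twisted by a Maurer--Cartan one-form $\alpha$ with values in divergence-free formal vector fields. A change of frame transforms $\alpha$ linearly and adds a one-form with values in $\mathfrak{sl}_d$. So for basic $\mU$ and $F$, the cochain $\gamma\mapsto F_{\alpha+\gamma}$ does not depend on the frame. It is the \emph{globalization} of $F$.

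\begin{cor}\label{cor:global}
Let $\mU$ be basic and $\K=\R$. On every $(M,\Omega)$, the globalizations of any two normalized basic morphisms are homotopic.
\end{cor}
\begin{proof}
Globalization commutes with $\sD$. Apply it to a basic homotopy, which exists by Theorem \ref{thm:main}(c).
\end{proof}

\section{Part III: Non-uniqueness in fixed dimension}
Now $\K=\R$, and $\g$, $P$, $Q$, $N$ are built from smooth functions on $(M,\Omega)$. Homotopies may be arbitrary elements of $\Hom_\g(P,N)$.

\begin{thm}\label{thm:unstable}
Let $F\colon P\to N$ be any quasi-isomorphism.
\begin{enumerate}
\item[(a)] Let $d\geq1$. There is an infinite-dimensional space of $u$-linear endomorphisms $Z$ of $P$, with $Z_0=0$, such that the morphisms $F\circ(\id+Z)$ are pairwise non-homotopic. The Taylor components of each $Z$ are $C^\infty(M)$-multilinear and natural in $(M,\Omega)$.
\item[(b)] Let $M=\R^d$ with its standard volume form, and $d\geq3$. There is a $u$-linear endomorphism $Z$ of $P$, with $Z_0=0$, such that the morphisms $F\circ(\id+tZ)$, $t\in\R$, are pairwise non-homotopic. The Taylor components of $Z$ are multidifferential operators equivariant under all affine transformations. In particular they are given by graphs.
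\end{enumerate}
\end{thm}

For a Maurer--Cartan element $\gamma$ over a test algebra, $F_\gamma$ is a quasi-isomorphism. This follows by filtering by powers of $\mathfrak m_R$. So to prove that $F\circ Z$ is not a coboundary, it suffices to find one $\gamma$ such that $Z_\gamma$ is nonzero on $H(R\otimes P,D_\gamma)$.

\subsection{Cocycles of negative degree}
Identify $T$ with the differential forms by $\nu\mapsto\iota_\nu\Omega$. Then $\Delta$ becomes $\dR$, and
\[
D^P_\gamma=e^{-\iota_\gamma/u}(d_R+u\dR)e^{\iota_\gamma/u}.
\]
Give $j$-forms the degree $-j$. The form $W=e^{\iota_\gamma/u}\Omega$ has degree $-d$, and $(d_R+u\dR)W=0$ by \eqref{eq:mc}. Write it uniquely as
\[
W=\sum_mu^mW_m,\qquad W_m\in R\otimes\bigoplus_ju^j\Omega^j(M).
\]
The operator $d_R+u\dR$ preserves the space on the right, so each $W_m$ is closed. Put
\[
\Xi_m=e^{-\iota_\gamma/u}\,(W_m\wedge\cdot)\,e^{\iota_\gamma/u}.
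\]

\begin{lemma}\label{lem:Xi}
For $m\geq0$, $\Xi_m$ is a $u$-linear cocycle of degree $-d-2m$ in $\Hom_\g(P,P)$, with vanishing zeroth component. It is $C^\infty(M)$-multilinear and natural in $(M,\Omega)$. Multiplying $\Omega$ by a constant multiplies $\Xi_m$ by the same constant.
\end{lemma}
\begin{proof}
Since $W_m$ is closed, $\Xi_m$ commutes with $D^P_\gamma$. We must check that it contains no negative powers of $u$. For a one-form $\beta$, the commutator $[\iota_\gamma,\beta\wedge\cdot]$ is a contraction with a multivector field, so it commutes with $\iota_\gamma$. Hence
\[
e^{-\iota_\gamma/u}(u\beta\wedge\cdot)e^{\iota_\gamma/u}=u\beta\wedge\cdot-[\iota_\gamma,\beta\wedge\cdot].
\]
This has no pole, and $W_m$ is a sum of products of functions and elements $u\beta$. For $\gamma=0$ only $W_{-d}$ is nonzero. The other claims are clear from the definition.
\end{proof}

Let $\Lambda$ be the top multivector field with $\iota_\Lambda\Omega=1$. It satisfies $\Delta\Lambda=0$ and $\Lambda^2=0$.

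\begin{proof}[Proof of Theorem \ref{thm:unstable}(a)]
For $0\leq l<m$ the cocycle
\[
Z_{lm}=u^{d+l+m}\,\Xi_l\,\Xi_m
\]
has degree $0$. Let $Z=\sum t_{lm}Z_{lm}$ be a nontrivial linear combination with indices $\leq r$.

Let $R$ be the free graded commutative algebra on $s_0,\dots,s_r$, with $|s_m|=-d-2m$, modulo all products of three generators. Take $d_R=0$ and
\[
\gamma=u\,s(u)\Lambda,\qquad s(u)=\sum_ms_mu^m .
\]
Then $e^{\gamma/u}=1+s(u)\Lambda$, so \eqref{eq:mc} holds. We get $W=\Omega+s(u)$, and $\Xi_m$ is multiplication by $s_m$.

The constant function $1\in\Omega^0(M)$ is $D^P_\gamma$-closed, and $Z_\gamma$ multiplies it by the nonzero element $\rho=\sum t_{lm}u^{d+l+m}s_ls_m$. If $\rho=D^P_\gamma\beta$, then $\rho=u\dR(e^{\iota_\gamma/u}\beta)$. This is impossible, since the right hand side has no component in $\Omega^0(M)$.
\end{proof}

\subsection{An affine-equivariant cocycle}
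The $Z_{lm}$ scale with $\Omega^2$, so they are not $GL_d$-equivariant. We compensate for this by a Hessian determinant. Let $M=\R^d$, write $\p_i=\p_{x^i}$, and consider the derivation $\delta=d_R+\{\gamma_0,\cdot\}$ of $R\otimes T$. We use three kinds of $\delta$-closed elements.

\begin{enumerate}
\item The element $\theta_m=\Xi_m(1)|_{u=0}$, where now $1\in T$, has degree $-d-2m$. It is closed by Lemma \ref{lem:Xi}, since $D_\gamma^P1=0$.

\item Let $\ell$ be the pentagon with five edges $e_+$, evaluated on $\gamma_0$ as in the proof of Proposition \ref{prop:G}. It has degree $5$. Its differential is a multiple of the hexagon, which is zero because a rotation permutes its edges oddly.

\item The element $\eta=e^{-2\gamma_1}\det(\p_i\p_j\gamma_0)$ has degree $2d$. To see that it is closed, differentiate the constant term of \eqref{eq:mc} twice:
\[
\delta\,\p_i\p_j\gamma_0=-\{\p_i\gamma_0,\p_j\gamma_0\}
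=-\sum_k\big(\p_i\p_{\xi_k}\gamma_0\;\p_k\p_j\gamma_0+\p_j\p_{\xi_k}\gamma_0\;\p_i\p_k\gamma_0\big).
\]
The matrix entries are even, so $\delta\det(\p_i\p_j\gamma_0)=-2(\Delta\gamma_0)\det(\p_i\p_j\gamma_0)$. The coefficient of $u$ in \eqref{eq:mc} reads $\delta\gamma_1=-\Delta\gamma_0$. Hence $\delta\eta=0$.
\end{enumerate}

The product
\[
y=\eta\,\ell\,\theta_0\,\theta_2
\]
is closed and has degree $2d+5-d-(d+4)=1$. It is translation invariant. Under a linear change of coordinates $\eta$ scales like $\Omega^{-2}$ and $\theta_0\theta_2$ like $\Omega^2$, so $y$ is $GL_d$-equivariant.

Regard $y$ as a multiplication operator on $Q$, and put
\[
Z=\Delta\circ y+y\circ\Delta .
\]
Then $[D^Q_\gamma,y]=(\delta y)+uZ=uZ$. So $uZ$ is closed, and therefore $Z$ is closed. It has degree $0$, and $Z_0=0$. We transport it to $P$ by \eqref{eq:PQ}, which preserves $u$-linearity and affine equivariance.

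\begin{proof}[Proof of Theorem \ref{thm:unstable}(b)]
It remains to find $\gamma$ such that $Z_\gamma$ is nonzero on $H(R\otimes Q,D_\gamma^Q)$.

\emph{The test algebra.}
Let $f$ be a generic function vanishing to second order at $0$, with Taylor coefficients of degree $2$. Let $v$ be a generic divergence-free vector field vanishing at $0$, with Taylor coefficients of degree $1$. Define the \emph{weight} of a Taylor coefficient as its number of lower indices minus its number of upper indices. The graded commutative algebra generated by these coefficients has the differential
\[
d_Rv=-\tfrac12\{v,v\},\qquad d_Rf=-\{v,f\}.
\]
It preserves the weight and the polynomial degree in $f$.

Let $R_0$ be the quotient by the Taylor coefficients of $f^2$ and by all elements of weight $>2d$. These generate a dg ideal, since $d_R(f^2)=-\{v,f^2\}$. The only generators of weight $0$ are the odd elements $X^i_j=\p_jv^i(0)$, and all others have positive weight. So $R_0$ is a test algebra. Put
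\[
R=R_0[s_0,s_2]/(s_0^2,s_2^2),\qquad s(u)=s_0+s_2u^2,
\]
with $s_m$ closed of degree $-d-2m$, and
\[
\gamma=f+v+s(u)(u-f)\Lambda .
\]
Since $f^2=0$ and $v\Lambda=0$, we have $e^{\gamma/u}=e^{(f+v)/u}+s(u)\Lambda$. Both terms are killed by $d_R+u\Delta$, so $\gamma$ is a Maurer--Cartan element. The first term contributes only to $W_m$ with $m\leq-d$. Hence $\theta_0=s_0$ and $\theta_2=s_2$.

\emph{The value of $Z_\gamma$.}
The element $\omega=e^{(\gamma-\gamma_0)/u}$ is $D^Q_\gamma$-closed, being the image of $1\in P$. The factor $s_0s_2$ in $y$ annihilates $s(u)$, so $\eta$, $\ell$ and $\omega$ may be evaluated on $f+v$.

An orientation of the pentagon that is not cyclic has a vertex with two outgoing edges, and this vanishes on $f+v$. The two cyclic orientations contribute equally, since a reflection permutes five edges evenly. So $\ell$ becomes a nonzero multiple of $\tr\big((\p v)^5\big)$. Up to a nonzero constant,
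\[
Z_\gamma\omega=s_0s_2\,\Delta\Big(\det\big(\p_i\p_j(f+v)\big)\,\tr\big((\p v)^5\big)\Big).
\]

Setting $u=x=\xi=0$ is a chain map $R\otimes Q\to R$, because the first derivatives of $\gamma_0$ and the function $\Delta\gamma_0$ vanish at $x=\xi=0$. It sends the expression above to $\pm s_0s_2z$, where
\[
z=\sum_{i,j,k}\p_k\Big(\cof(\p^2f)^{ij}\;\p_i\p_jv^k\;\tr\big((\p v)^5\big)\Big)\Big|_{x=0}\in R_0
\]
and $\cof$ denotes the cofactor matrix. It suffices to show that $z$ is not exact in $R_0$.

\emph{The class of $z$.}
The element $z$ lies in the direct summand of $R_0$ of weight $2d$ and of degree $d-1$ in $f$. Filter this summand by the degree $q$ in the Taylor coefficients of $v$ of order $\geq2$. The leading differential is that of $\mathfrak{sl}_d$, with generators $X$. So the first page is $H(\mathfrak{sl}_d)\otimes J_q$, where $J_q$ is the space of $SL_d$-invariants of degree $q$ in the summand that do not involve $X$. We have
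\[
z=Y\tr X^5+(\text{terms with }q=2),\qquad
Y=\sum_{i,j,k}\p_k\big(\cof(\p^2f)^{ij}\big)\,\p_i\p_jv^k\Big|_{x=0}\in J_1 .
\]
The class of $\tr X^5$ in $H^5(\mathfrak{sl}_d)$ is nonzero, because $d\geq3$. It is therefore enough to prove that $J_0=0$ and $Y\neq0$. Indeed, if $J_0=0$, then a primitive of $z$ can be chosen with $q\geq1$. This would make $Y\tr X^5$ zero on the first page.

By the first fundamental theorem for $SL_d$ \cite{Weyl}, an invariant of weight $2d$ is a combination of complete contractions with exactly two tensors $\varepsilon^{i_1\dots i_d}$. A symmetric tensor can share at most one index with each $\varepsilon$. So $d-1$ coefficients of $f$ can supply at most $2d-2$ indices, and $J_0=0$.

A Taylor coefficient of $f^2$ is symmetric in at least four indices. When $q=1$, at most three of them can be contracted: one with each $\varepsilon$, and one with the upper index of $v$. By complete reducibility, the relations $f^2=0$ contain no nonzero invariant of the type of $Y$. So it remains to see that $Y$ is nonzero as a polynomial. Evaluate it on
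\[
f=\tfrac16(x^1)^3+\tfrac12\sum_{i\geq3}(x^i)^2,\qquad v=\tfrac12(x^2)^2\,\p_1 .
\]
Here $v$ is divergence free and $\cof(\p^2f)^{22}=x^1$. Hence $Y=1$.
\end{proof}

\appendix
\section{Sign conventions}
We use the Koszul rule throughout. In particular $d_R$ anticommutes with $\Delta$ and with $\p_{\xi_i}$, and all commutators are graded. The bracket $\{\cdot,\cdot\}$ is graded symmetric of degree $-1$. It is the Schouten bracket viewed as an operation on $T[2]$. For even $a,a'$ it is
\[
\{a,a'\}=\sum_i\big(\p_{\xi_i}a\;\p_{x^i}a'+\p_{x^i}a\;\p_{\xi_i}a'\big).
\]
Contractions satisfy $\iota_{aa'}=\iota_a\iota_{a'}$.

An edge of a graph acts by the odd operator $\sum_i\p_{\xi_i}\otimes\p_{x^i}$. So the edges are ordered, and permuting them multiplies the graph by the sign of the permutation. In particular two edges with the same source and target give zero. When a vertex is split, the new edge comes first. Ordering the edges along a word gives the alternating signs in Step 2 of the proof of Proposition \ref{prop:G}.

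The signs in $\hkr$, in $\mU_1$ and in the adjoint operators are chosen so that $\hkr(1)=\Omega$ and (N2), (N3) hold as written. The conventions of the papers we cite differ from these by signs depending on degrees, including $u\mapsto-u$. Such changes are stable isomorphisms. The formula in Corollary \ref{cor:psm} is written in our conventions, in which $e^h\Omega$ is the volume form preserved by the Hamiltonian vector fields of $\pi$.

\end{document}
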